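# Schur indices of $p$-adic orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a quadratic space over a finite extension of $\mathbb Q_p$. For odd $p$, we show that every irreducible smooth representation of $O(V)$ or $SO(V)$ has a model over its field of rationality. For $p=2$, we construct irreducible representations with rational character and Schur index $2$.

Throughout, $F$ is a finite extension of $\mathbb Q_p$ whose residue field has $q$ elements. We write $W\supset I\supset P$ for its Weil group, inertia group and wild inertia group.

Let $V$ be a non-degenerate quadratic space over $F$, and let $\pi$ be an irreducible smooth complex representation of $O(V)$ or $SO(V)$. For $\sigma\in\operatorname{Aut}(\mathbb C)$ put $\pi^\sigma=\pi\otimes_{\mathbb C,\sigma}\mathbb C$. The *field of rationality* $\mathbb Q(\pi)$ is the field fixed by all $\sigma$ with $\pi^\sigma\simeq\pi$. The obstruction to a model of $\pi$ over $\mathbb Q(\pi)$ is a Brauer class, whose index is the *Schur index* of $\pi$.

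This obstruction vanishes for general linear groups, by J.-L. Waldspurger [W1] and L. Clozel [Cl]. D. Prasad [Pr] used Whittaker models to compute its real part, the sign, for generic self-dual representations. R. Gow [Go] showed that the sign is trivial for finite orthogonal groups in odd characteristic. The problem of finding the whole class was raised for division algebras by Prasad and D. Ramakrishnan [PR], and pursued by K. Suzuki [Su] and R. Xu [Xu]. I know of no published answer for non-generic representations of $p$-adic orthogonal groups.

We prove that the obstruction always vanishes when $p$ is odd, with no condition on the rank or the depth, and that this fails for $p=2$. The main theorem is in section **6**.

The class is read from the Jordan blocks of the Langlands parameter. By multiplicity one, the two members of a Gross–Prasad pair have opposite classes. We move along such pairs and remove the blocks one Galois orbit at a time. Choosing a partner by means of root numbers is the principle of the local descent of D. Jiang and L. Zhang [JZ]. Here the partner must be Galois-stable, and the theorem on root numbers in section **4** provides it. A deformation argument handles non-generic parameters.

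For odd $p$ we use the Langlands correspondence for orthogonal groups and the local Gross–Prasad theorem, as recalled in section **1**. They rest on [Ar] and [AGIKMS]. The weighted fundamental lemma assumed in those works is the subject of the recent preprint [HD].

---

**1.** In this section and the next, $p$ is arbitrary. Put $G(V)=SO(V)$ if $\dim V$ is odd and $G(V)=O(V)$ if it is even. Parameters are representations of $W\times SL_2(\mathbb C)$. They are symplectic in the first case (written $\phi$) and orthogonal of even dimension in the second (written $\phi'$).

A *block* is an irreducible summand of the same type as the parameter. It has the form $\rho\otimes S_a$, with $\rho$ an irreducible self-dual representation of $W$ and $S_a$ of dimension $a$.

**1.1** We use the following facts ([Ar], [M], [Is], [AG], [CZ]; see also [BJ] and [BW, XI.2.13] for (a), and [Ka] for (c)).

(a) Each irreducible $\pi$ of $G(V)$ has a *discrete datum* $\mathfrak d=(\delta_1,\dots,\delta_k;\pi_d)$. Here $\delta_i$ is an essentially square-integrable representation of $GL_{k_i}(F)$, of real exponent $e_i$, and $\pi_d$ is a discrete series representation of some $G(V_0)$. The datum is unique up to order and $\delta_i\mapsto\delta_i^\vee$.

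The representation $\pi$ occurs once in $I(\mathfrak d)=\delta_1\times\dots\times\delta_k\rtimes\pi_d$. Every constituent of $I(\mathfrak d)$ has either the datum $\mathfrak d$ or a datum with a smaller value of $\|\mathfrak d\|^2=\sum k_ie_i^2$. The parameter of $\pi$ is the sum of those of $\pi_d$, the $\delta_i$ and the $\delta_i^\vee$.

(b) Let $\delta$ be square-integrable, with parameter of the same type as that of $\pi_d$. Then $\delta\rtimes\pi_d$ is irreducible if the parameter of $\delta$ is a block of that of $\pi_d$, and has two inequivalent summands otherwise. The cuspidal support of $\pi_d$ involves only representations $\rho|\cdot|^x$ with $\rho$ self-dual and $x\in\frac12\mathbb Z$.

(c) The representations with parameter $\phi$, on the odd spaces of discriminant $1$, correspond to the sign functions $\eta$ on the blocks of $\phi$.

A representation of $O(V')$ with parameter $\phi'$ stays irreducible on $SO(V')$ exactly when $\phi'$ has a block of odd dimension. The representations of the groups $SO(V')$ with parameter $\phi'$, up to conjugation by $O(V')$, correspond to the characters $\eta'$ of $A^+_{\phi'}$. This is the group of even-dimensional sums of blocks modulo $2$.

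Multiplying $\eta'$ by $a\mapsto(\det a)(c)$, with $c\in F^\times$, amounts to rescaling the quadratic form by $c$. It changes neither the group nor the representation.

**1.2** A parameter is *generic* if its adjoint $L$-function is regular at $1$. Its standard modules are then irreducible ([MW], [GI, App. B]). Put
$$e(\phi,\phi')=\varepsilon(\tfrac12,\phi\otimes\phi')\,\det\phi'(-1)^{\dim\phi/2}\in\{\pm1\}.$$
We use this notation with the arguments in either order, and also for odd $\dim\phi'$. The sign is biadditive. For even $\dim\phi'$, it equals $1$ if either argument has the form $X\oplus X^\vee$.

**Theorem** ([W2], [MW]; see [GGP] for the formulation). *Let $\phi,\phi'$ be generic. Up to conjugation of $\pi'$ by $O(V')$, exactly one pair $(\pi,\pi')$ with these parameters, on a relevant pair $SO(V)\times SO(V')$, has a non-zero Bessel functional. The functional is unique up to a scalar. The pair is given by $\eta=e(\cdot,\phi')$ and $\eta'=e(\phi,\cdot)$.*

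We call this pair *distinguished*.

**1.3** For an irreducible self-dual $\rho$ and $i\ge1$, put $\rho[i]=\rho\otimes S_i$ if $\rho\neq1$, and $1[i]=S_{i+1}$. This lists all blocks except the trivial representation. For a symplectic block $\alpha$ and an orthogonal block $\alpha'\ne1$, put
$$\langle\alpha,\alpha'\rangle=\langle\alpha',\alpha\rangle=e(\alpha,\alpha')\,e(\alpha,1)^{\dim\alpha'}.$$
We identify finite sets of blocks with sums modulo $2$, and extend the pairing biadditively. Put $\rho[i]^\sharp=\rho[i-1]+\rho[i+1]$, where $\rho[0]=0$.

**Proposition:** *For blocks of opposite types:*

*(i) $\langle\rho[i],\rho[j]\rangle=-1$ exactly when the odd one of $i,j$ is the smaller.*

*(ii) If $\rho\ne\tau$, then $\langle\rho[i],\tau[j]\rangle$ equals $\langle\rho[1],\tau[1]\rangle$ when $i$ and $j$ are odd, and $1$ otherwise.*

*(iii) $\langle1[1],\chi[1]\rangle=-1$ for every quadratic character $\chi\ne1$.*

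*In particular, for $\alpha,\alpha_1$ of the same type, $\langle\alpha_1,\alpha^\sharp\rangle=-1$ if and only if $\alpha_1=\alpha$.*

*Proof:* Write $[\ ]$ for the truth value. The Clebsch–Gordan rule and the formula for $\varepsilon(X\otimes S_k)$ give
$$\varepsilon(\rho\otimes S_a\otimes\tau\otimes S_b)=\varepsilon(\rho\otimes\tau)^{ab}(-1)^{[\rho\simeq\tau](ab-\min(a,b))}.$$
Suppose $\rho\otimes S_a$ is symplectic and $\tau\otimes S_b$ is orthogonal.

If $\rho$ and $\tau$ have opposite types, then $a\equiv b\pmod 2$. The pairing is $e(\rho,\tau)e(\rho,1)^{\dim\tau}$ for odd $a$, and $1$ for even $a$.

If they have the same type, then $ab$ is even and $\varepsilon(\rho\otimes\tau)^2=\det(\rho\otimes\tau)(-1)$. The determinants cancel, leaving
$$(-1)^{[\rho\simeq\tau]\min(a,b)+[\rho\simeq1]\,b\dim\tau}.$$
All the assertions follow. ∎

---

**2.** Let $K$ be a subfield of $\mathbb C$ and $\Gamma=\operatorname{Aut}(\mathbb C/K)$. An object is *stable* if $\Gamma$ preserves its isomorphism class.

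**2.1** Let $\pi$ be a stable irreducible admissible representation, and let $U$ be a compact open subgroup with $\pi^U\ne0$. The Hecke algebra of $U$ with coefficients in $K$ acts on $\pi^U$ with traces in $K$. Its image is therefore central simple. The class $\beta(\pi)\in\operatorname{Br}(K)$ of this image does not depend on $U$.

**Lemma:** *Each of the following is equivalent to $\beta(\pi)=0$:*

*(i) $\pi$ has a model over $K$;*

*(ii) $\dim\operatorname{Hom}(M\otimes\mathbb C,\pi)=1$ for some smooth representation $M$ over $K$;*

*(iii) $\pi^U$ has multiplicity one in $N\otimes\mathbb C$ for some finite-dimensional module $N$ over the Hecke algebra with coefficients in $K$.*

*Proof:* In (ii), the kernel of the map is preserved by $\Gamma$, so it is defined over $K$. This gives (i), which gives (iii). The multiplicity in (iii) is divisible by the index of $\beta(\pi)$, so (iii) gives $\beta(\pi)=0$. Finally, if $\beta(\pi)=0$, induce a model of $\pi^U$ from the Hecke algebra to the group to obtain (ii). ∎

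**2.2** For $\sigma\in\operatorname{Aut}(\mathbb C)$, let $\chi_\sigma$ be the unramified character sending a uniformizer to $\sigma(\sqrt q)/\sqrt q$. Put
$$\sigma*\phi=\phi^\sigma\otimes\chi_\sigma,\qquad\sigma*\phi'=\phi'^\sigma,$$
where conjugates are taken as Weil–Deligne representations. Stability of self-dual representations of $W$, of blocks and of parameters always refers to this action.

We have $\sigma*(\rho[i])=(\sigma*\rho)[i]$. The sign $e$ is invariant, because Deligne's local constant of $\phi\otimes\phi'\otimes|\cdot|^{1/2}$ is Galois-equivariant [De].

The next lemma is close to results of [KSV], [So] and [DHKM, §7.7]. We include the proof for our groups.

**Lemma:** *If $\pi$ has discrete datum $\mathfrak d$, then $\pi^\sigma$ has the datum $\sigma\mathfrak d$ defined by $I(\mathfrak d)^\sigma=I(\sigma\mathfrak d)$. The parameter of $\pi^\sigma$ is obtained from that of $\pi$ by $\sigma*$.*

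*Proof:* If $\rho$ is self-dual and $x\in\frac12\mathbb Z$, then $(\rho|\cdot|^x)^\sigma$ has the same form with the same $x$. By 1.1(b) and Casselman's criterion, $\pi_d^\sigma$ is a discrete series representation. Thus $\sigma\mathfrak d$ is a discrete datum.

The squared norm of the real exponent of the cuspidal support is $\|\mathfrak d\|^2+c(\mathfrak d)$. Here $c(\mathfrak d)$ is the contribution of $\pi_d$ and of the unitary twists of the $\delta_i$, and $c(\sigma\mathfrak d)=c(\mathfrak d)$. By 1.1(a), the datum $\mathfrak d_1$ of $\pi^\sigma$ satisfies $c(\mathfrak d_1)\ge c(\mathfrak d)$, with equality only if $\mathfrak d_1=\sigma\mathfrak d$. Applying $\sigma^{-1}$ gives equality.

Normalized induction twists $\delta_i^\sigma$ by $\chi_\sigma^{\dim V-k_i-1}$. The correspondence for $GL_{k_i}$ commutes with $\sigma$ up to $\chi_\sigma^{k_i-1}$ [Hen]. The total twist is $\chi_\sigma^{\dim V}$, as required. The assertion for $\pi_d$ follows from the characterization of its blocks in 1.1(b). ∎

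**2.3 Lemma:** *$\operatorname{Aut}(\mathbb C)$ permutes the distinguished pairs. If $\pi$ and $\pi'$ are stable and their space of Bessel functionals has dimension one, then $\beta(\pi)=-\beta(\pi')$. This also holds for the pair $O(V)\supset O(V')$.*

*Proof:* Let $(H,\xi)$ be the Bessel datum. A split torus of the larger group gives a homomorphism $t\mapsto a(t)$ on $\mathbb Z_p^\times$ that normalizes $H$ and satisfies $\xi(a(t)ha(t)^{-1})=\xi(h)^t$. This proves the first assertion.

Let $\sigma_t$ raise $p$-power roots of unity to the power $t$. As for Whittaker models [Cl], let it act on the compactly induced representation $\operatorname{ind}_H\xi^{-1}$ over $\mathbb Q(\mu_{p^\infty})$ by
$$(\sigma_tf)(g)=\sigma_t\big(f(a(t)^{-1}g)\big).$$
This semilinear action has open stabilizers, so it defines a $\mathbb Q$-structure. Apply 2.1(ii) to $(\pi\boxtimes\pi')^\vee$. ∎

---

**3.** In sections **3** to **5**, $p$ is odd. Let $d$ be the largest power of $2$ dividing $p-1$, and let $K_0$ be the subfield of $\mathbb Q(\mu_{p^\infty})$ fixed by $\mu_d\subset\mathbb Z_p^\times$. It is a union of extensions of odd degree.

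The group $\mathcal W=W\times\mu_d$ acts on $\operatorname{Irr}(P)$, the second factor acting on coefficients. The element $-1\in\mu_d$ acts by duality. All $u\in\operatorname{Irr}(P)$ have odd dimension, and only the trivial one is self-dual.

**3.1** Normalize the valuation $v$ of $\bar F$ by $v(F^\times)=\mathbb Z$, and put $\mathcal C=\bar F^\times/(1+\mathfrak m_{\bar F})$. This group is uniquely $p$-divisible.

For a finite tame extension $E/F$, its $W_E$-invariants are $(E^\times/U_E^1)\otimes\mathbb Z[1/p]$. Tame characters of $E^\times$ of $2$-power order extend to this group. For $z\in\mathcal C$, write $E(z)$ for the field fixed by the stabilizer of $z$ in $W_E$. Its ramification index over $E$ is the prime-to-$p$ part of the denominator of $v_E(z)$.

For rational $r>0$, put $\mathcal L_r=\{v\ge-r\}/\{v>-r\}$. This is a line over the residue field of $\bar F$, and its non-zero elements lie in $\mathcal C$. We let $\mu_d$ act on it by multiplication.

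Let $W^r$ and $W^{r+}$ be the upper ramification groups. The quotient $W^r/W^{r+}$ is central in $P/W^{r+}$. Fix an additive character $\psi$ of $F$ that is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. The following is a form of the twisting formula of Deligne and Henniart [DH].

**Proposition:** *There are $\mathcal W$-equivariant isomorphisms from the character groups of $W^r/W^{r+}$ onto $\mathcal L_r$, with the following property.*

*For $u\in\operatorname{Irr}(P)$ of depth $r>0$, let $x(u)\in\mathcal L_r$ be the character by which $W^r$ acts. For a representation $X$ of $P$, put $\gamma(X)=\prod x(u)^{\dim u}$, over its non-trivial constituents. Let $E/F$ be tame, let $X$ be a representation of $W_E$ with finite image and $X^P=0$, and let $\mu$ be a tame character of finite order. Then*
$$\varepsilon(X\otimes\mu,\psi\circ\operatorname{tr})=\mu(\gamma(X))^{-1}\varepsilon(X,\psi\circ\operatorname{tr}).$$

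*Proof:* Let $L/F$ be finite with $W^r\subset W_L$. Then $W^r=W_L^n$ and $W^{r+}=W_L^{n+}$, where $n=er-(d_{L/F}-e+1)$. Here $e$ is the ramification index and $d_{L/F}$ the exponent of the different.

A character $\chi$ of $L^\times$ of depth $n$ satisfies $\chi(1+z)=\psi(\operatorname{tr}_{L/F}(xz))$ on $\mathfrak p_L^n$, for a unique non-zero $x\in\mathcal L_r$. This $x$ is additive in $\chi$. It is unchanged when $L$ is enlarged, since beyond the ramification breaks the norm and the trace agree on the graded pieces [Se, V].

Every character of $W^r/W^{r+}$ arises from such a $\chi$: take for $L$ the fixed field of $W^r$ in a suitable finite quotient. Every $x$ arises, because the fixed field of $W^r$ has value group $\mathbb Q$ and algebraically closed residue field. This gives the isomorphisms.

Now let $X$ be irreducible of depth $r$. It is induced from a representation on which $W^r$ acts by scalars. By Brauer's theorem relative to a central subgroup, $X$ is an integral combination of representations $\operatorname{Ind}_L^E\chi$, with $\chi$ as above. For these the formula follows from inductivity, from $\varepsilon(\chi\cdot\mu\circ N)=\mu(N_{L/E}x)^{-1}\varepsilon(\chi)$, and from $\gamma(\operatorname{Ind}_L^E\chi)=N_{L/E}x$. ∎

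Note also that the Swan conductor of $X$ over $E$ is $-v_E(\gamma(X))$.

**3.2** Say that $u,u'\in\operatorname{Irr}(P)$ are in the same *class of level $r$* (resp. $r+$) if they share a constituent on $W^r$ (resp. $W^{r+}$). Their normalized characters then agree on that subgroup. These classes are the balls of the ultrametric of V. Heiermann [Hei]. Put
$$D(u,u')=\gamma(u\otimes u'^\vee)^{1/(\dim u\dim u')}\in\mathcal C.$$

**Lemma:** *Let $r>0$ be rational.*

*(i) If $u,u'$ lie in different classes of level $r+$, then $D(u,u')$ depends only on these classes.*

*(ii) Let $\theta$ be a class of level $r+$, with stabilizer $\mathcal W_\theta$. Some class of level $r$ in $\theta$ is fixed by $\mathcal W_\theta$. Any such class is the origin of a $\mathcal W_\theta$-equivariant bijection $y$ from the classes of level $r$ in $\theta$ onto $\mathcal L_{rh}$, for which*
$$D(u,u')=Z\cdot(y(u)-y(u'))^{c/h}\qquad\text{when }y(u)\ne y(u').$$
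*Here $h$ and $c$ are integral powers of $p$. The number $c$ is the proportion of $W^{r+}$-invariants in $u\otimes u^\vee$, and $Z$ is the contribution of the complement to $D(u,u)$.*

*(iii) Each class of level $r$ has a member whose orbit under the stabilizer of the class has odd size.*

*Proof:* The contribution to $\gamma$ of constituents of depth $>r$ depends only on the restriction to $W^{r+}$. This proves (i), and shows that the non-invariant part of $u\otimes u'^\vee$ contributes $Z$ in (ii).

Twisting by $\mathcal L_r$ is transitive on the classes of level $r$ in $\theta$. Let $H$ be its finite stabilizer, and put $h=|H|$. The characters of $W^r$ in $(u\otimes u'^\vee)^{W^{r+}}$ are those that carry the class of $u'$ to that of $u$. They form a coset of $H$ and have equal multiplicities.

The map $x\mapsto\prod_{a\in H}(x+a)$ is additive and equivariant, and it identifies $\mathcal L_r/H$ with $\mathcal L_{rh}$. So the classes form a torsor under $\mathcal L_{rh}$, and the formula holds for any choice of origin.

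The group $\mathcal W_\theta\cap(I\times\mu_d)$ acts through quotients of order prime to $p$. It therefore fixes the barycentre of an orbit, and its fixed set is one point or the whole line. In the first case $\mathcal W_\theta$ fixes that point. In the second, a Frobenius element has a fixed point by Lang's theorem. This proves (ii).

For (iii), choose a finite $W$-stable quotient of $P$ through which some member of the class factors. By Clifford theory, the sum of $(\dim u)^2$ over the members that factor through it is a power of $p$. Their number is therefore odd, and so is the size of some orbit. ∎

**3.3** Let $E_u$ be the tame field fixed by the stabilizer of $u$ in $W$. The representation $u$ extends to $W_{E_u}$ [BH2, §1]. The extensions with determinant of $p$-power order form a torsor under the unramified characters of $p$-power order.

Suppose that $u\ne1$ and $u^\vee\in Wu$. The stabilizer of $\{u,u^\vee\}$ defines a quadratic extension $E_u/E_{u,0}$. Conjugate duality acts on the torsor by a reflection, so it has a unique fixed point $\tilde u$. This representation is conjugate-orthogonal, because its dimension and the order of its determinant are odd.

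Now let $\rho$ be an irreducible self-dual representation of $W$ of dimension $>1$, and let $u$ be a constituent of $\rho|_P$. By [BH2, §1],
$$\rho=\operatorname{Ind}_E^F\kappa,\qquad\kappa=\tilde u\otimes\xi.$$
Here $E/E_u$ is unramified of some degree $m$, the character $\xi$ is tame and regular, and $\tilde u=1$ if $u=1$. The pair $(E,\kappa)$ is unique up to conjugacy.

Self-duality therefore gives a quadratic extension $E/E_0$ for which $\kappa$ is conjugate self-dual, of the same sign as $\rho$ [GGP, §3]. In particular $\dim\rho$ is even. We record two facts.

* *If $m>1$, then $E/E_0$ is unramified.* Otherwise the conjugation acts trivially on the residue field. Then $\xi^2=1$ on units, which contradicts regularity.
* *If $m$ is even and $u\ne1$, then $E_u/E_{u,0}$ is ramified.* Otherwise $E/E_{u,0}$ is cyclic and its only involution fixes $E_u$, whereas the conjugation of $E/E_0$ does not.

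Let $\omega$ be the quadratic character of $E/E_0$, and put $\omega_\rho=\omega|_{F^\times}$. Choose $\delta\in E^\times$ of trace zero over $E_0$, and put $\Delta=N_{E_0/F}(\delta^2)$. Then $\omega_\rho$ is the Hilbert symbol $(\Delta,\cdot)$. If $\rho$ is orthogonal, the formula for the determinant of an induced representation gives $\det\rho=\omega_\rho$.

Choose a tame character $\mu$ of $E^\times$ extending $\omega$, unramified if $E/E_0$ is. Its order divides $4$. Write $n(\rho)$ for the $2$-adic valuation of $\dim\rho$.

**Proposition:** *Let $w$ be a representation of $W$ with finite image and even dimension, self-dual of the type opposite to $\rho$. Suppose that all its constituents $\tau$ satisfy $n(\tau)<n(\rho)$. Then*
$$e(\rho,w)=\det w(\Delta)\,s(w),\qquad s(w)=\mu\big(\gamma(\kappa\otimes w)\,\gamma(\kappa)^{-\dim w}\big)^{-1}.$$
*In particular, if $\rho$ is symplectic and $\omega_\rho\ne1$, then $e(\rho,1\oplus\chi)=-1$ for some quadratic character $\chi$.*

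*Proof:* The representation $X=\kappa\otimes w|_{W_E}$ is conjugate-symplectic. The hypothesis implies that $X$ has no inertia invariants. If $E/E_0$ is ramified, then $E=E_u$, and the hypothesis implies $X^P=0$.

The character $\psi_\delta=\psi(\operatorname{tr}(\delta\,\cdot))$ is trivial on $E_0$. Since $X\otimes\mu^{-1}$ is conjugate-orthogonal, $\varepsilon(X\otimes\mu^{-1},\psi_\delta)=1$ by [GGP, Prop. 5.2]. Twist back by $\mu$, using 3.1 in the ramified case and the formula for unramified twists otherwise. Then change the additive character and induce. Since $\dim\kappa$ is odd, we obtain
$$\varepsilon(\rho\otimes w)=b^{\dim w}\,\det w(N_{E/F}\delta)\,s(w),$$
where $b$ depends only on $\rho$.

Now $N_{E/F}\delta=(-1)^{\dim\rho/2}\Delta$. So the stated formula holds up to a constant raised to the power $\dim w/2$. Taking $w=1\oplus1$ shows that this constant is $1$. Finally, $s(1\oplus\chi)=1$. ∎

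**3.4 Lemma:** *To each self-dual orbit $Wu$ with $u\neq1$, one can attach an irreducible orthogonal representation $\tau^+(u)$ and an irreducible symplectic representation $\tau^-(u)$, both restricting to $\bigoplus_{u'\in Wu}u'$ on $P$, so that $\sigma*\tau^\pm(u)=\tau^\pm(u^\sigma)$ for all $\sigma$.*

*Proof:* Take $\tau^+=\operatorname{Ind}\tilde u$ and $\tau^-=\operatorname{Ind}(\tilde u\otimes\mu)$, with $\mu$ as in 3.3 for $E_u/E_{u,0}$. If this extension is unramified, then $\mu$ is canonical and $\chi_\sigma$ is trivial on $W_{E_u}$, so we are done.

In the ramified case there are two choices of $\mu$. They differ by the unramified quadratic character $\nu$, which is conjugate-orthogonal.

Put $X=\tilde u\otimes\tau^+|_{W_{E_u}}$. It has even dimension, and both $X$ and $X\otimes\nu$ have root number $1$ for $\psi_\delta$. Its Artin conductor is therefore even. Since $X^P$ is the trivial character, the Artin conductor of $X\otimes\mu$ is odd.

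The two choices of $\mu$ thus give opposite values of $e(\tau^-,\tau^+)$. Select the one giving $+1$. This choice is equivariant by 2.2. ∎

---

**4.** We now produce the stable partners.

**4.1 Theorem:** *Let $\rho$ be an irreducible self-dual representation of $W$ of dimension $>1$, with $\omega_\rho=1$. There is a sum $w$ of distinct irreducible self-dual representations $\tau$ of the opposite type such that*

* *$0<n(\tau)<n(\rho)$ for each $\tau$;*
* *$w$ is stable under $\operatorname{Aut}(\mathbb C/K_0)$;*
* *$e(\rho,w)=-1$.*

The proof occupies the rest of this section. Keep the notation of 3.3. We have $u\ne1$, since otherwise $E/F$ is unramified and $\omega_\rho\ne1$.

Call $u'\ne1$ *admissible* if $Wu'$ is self-dual and $[E_{u'}:F]$ has $2$-adic valuation less than $n(\rho)$. Let $w(u')$ be the sum of the representations of 3.4, of the required type, over the $W$-orbits in $\mathcal Wu'$. It is stable. Since $\Delta$ is a square, it suffices by 3.3 to find an admissible $u'$ with $s(w(u'))\ne1$.

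**4.2** Let $E_r$ and $E_{r+}$ be the fields fixed by the stabilizers in $W$ of the classes of $u$ of levels $r$ and $r+$.

If $m$ is odd, choose $r>0$ with $[E:E_r]$ odd and $[E:E_{r+}]$ even. Let $\theta$ be the class of $u$ of level $r+$, and write $E_\theta=E_{r+}$. Take the coordinate $y$ of 3.2, and put $y_0=y(u)$. Then $E_r=E_\theta(y_0)$ and $y_0\neq0$. Choose $u_0$ with $y(u_0)=0$ and with odd $\mathcal W_\theta$-orbit. If $\theta$ is the trivial class, take $u_0=1$, so that $h=1$ and $y_0=x(u)$.

If $m$ is even, put $r=0$, $\theta=\{u\}$, $E_\theta=E_u$, $u_0=u$, $y_0=1$ and $h=1$. Define $c$ and $Z$ as in 3.2, with $P$ in place of $W^{r+}$.

Suppose that $\theta$ is non-trivial. No element $t\ne1$ of $\mu_d$ fixes $\theta$, because $x(u^{\sigma_t})=t\,x(u)$. So $\mathcal W_\theta$ is the graph of a character $t:W_{F_1}\to\mu_d$, for some field $F_1$. The kernel of $t$ is $W_{E_\theta}$, and its image contains $-1$. It follows that any $u'$ whose stabilizer has odd index in $\mathcal W_\theta$ is admissible. This applies to $u_0$.

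We use two kinds of test points $y$, each with a representation $u_y$.

(α) For $r>0$, take a non-zero $y\in\mathcal L_{rh}$ outside $\mathcal W_\theta y_0$. Choose $u_y$ in the class with coordinate $y$, as in 3.2(iii).

(β) For non-trivial $\theta$, choose $\delta_1\in E_\theta^\times$ with $t(g)\,g(\delta_1)=\delta_1$ for all $g\in W_{F_1}$, and a uniformizer $\varpi_1$ of $F_1$. Put
$$x=\delta_1\varpi_1^{j/N},\qquad y=x^h,$$
where $N$ is prime to $2pj$. Choose $j/N$ so that $r'=-v(x)$ exceeds $r$ and the ramification filtration of $\rho(W)$ has no break in $(r,r']$.

Apply 3.2 at level $r'$, with the class of $u$ as origin. The group $H$ is then trivial, while $c$, $Z$ and the stabilizer $\mathcal W_\theta$ are unchanged. Choose $u_y$ in the class with coordinate $x$, as in 3.2(iii). The $\mathcal W_\theta$-orbit of $x$ has $N$ elements, so $u_y$ is admissible.

In both cases, let $u'\in\mathcal W_\theta u_y$ correspond to $y'\in\mathcal W_\theta y$. Lemma 3.2 gives
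$$D(u,u')=D(u,u_0)(1-y'/y_0)^{c/h},\qquad D(u,gu')=D(u,gu_0)\quad(g\notin\mathcal W_\theta).$$
In case (β), $1-y'/y_0$ equals $-y'/y_0$ in $\mathcal C$. Put
$$Z_0=\prod_{g\in\mathcal W/\mathcal W_\theta}\frac{D(u,gu_0)}{D(u,1)},\qquad\Pi(y)=\prod_{y'\in\mathcal W_\theta y}(1-y'/y_0).$$
Both are fixed by $W_E$.

The fibres of $\mathcal W_\theta u_y\to\mathcal W_\theta y$ have odd size, and all dimensions are odd. Hence, for admissible $u_y$, the sign $s(w(u_y))$ is a power of $\mu(Z_0)$ times an odd power of $\mu(\Pi(y))$.

If $\theta$ is trivial, then $Z_0=1$. Otherwise $s(w(u_0))$ is an odd power of $\mu(Z_0)$, and we are done unless $\mu(Z_0)=1$. It therefore remains to find a test point with $u_y$ admissible and
$$\mu(\Pi(y))\ne1.\tag{1}$$
In case (β) we have
$$\Pi(y)=-z^N\varpi_1^{jh},\qquad z=\delta_1^h/y_0.\tag{2}$$

**4.3** Suppose $r=0$, and use (β). By 3.3, $E_u/E_{u,0}$ is ramified and $\mu$ is the unramified quadratic character. The element $\delta_1$ has trace zero over $E_{u,0}$, so its valuation in $E_u$ is odd. The valuation of $\varpi_1\in E_{u,0}$ is even. Since $E/E_u$ is unramified, (2) gives (1).

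From now on $r>0$. As before, the stabilizer in $\mathcal W$ of the class of $u$ of level $r$ is a graph over some $W_{F_2}$. The extension $E_r/F_2$ is cyclic of degree $2^a\ge2$. Let $E_{r,0}$ be its subfield of index $2$.

Since $[E:E_r]$ is odd, $\omega$ restricts to the character of $E_r/E_{r,0}$. Its restriction to $F_2^\times$ is the character of the quadratic subextension of $E_r/F_2$.

**4.4** Suppose that $E_r/F_2$ is not totally ramified. Then $\omega|_{F_2^\times}$ is the unramified quadratic character. As $\omega_\rho=1$, the index $e(F_2/F)$ is even.

The class $\theta$ is non-trivial. Indeed, otherwise $E_r=F(y_0)$ and $F_2=F(y_0^d)$. Evenness of $e(F_2/F)$ would then force $e(E_r/F_2)=d$, and $E_r/F_2$ would be totally ramified.

Use (β). We have $F_2=F_1(z)$ and $E_r=F_2E_\theta$. We claim that $e(F_2/F_1)$ is even.

Suppose it is odd. Since $[E_\theta:F_1]$ is a power of $2$, the index $e(E_r/E_\theta)$ is then odd, and
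$$f(E_r/F_1)=\operatorname{lcm}\big(f(E_\theta/F_1),f(F_2/F_1)\big).$$
The degree $[E_r:E_\theta]$ is even, so $f(E_r/E_\theta)$ is even. The displayed formula makes $f(E_r/F_2)$ odd, hence equal to $1$. This is a contradiction.

Thus $v_{F_2}(\varpi_1)$ is even and $v_{F_2}(z)$ is odd, and (2) gives (1).

**4.5** Suppose finally that $E_r/F_2$ is totally ramified. Let $k_2$ be the common residue field of $E_r$ and $F_2$, and let $k_\theta$ be that of $E_\theta$. On $k_2^\times$, the character $\mu$ is the quadratic character.

The degree $[k_2:k_\theta]$ is even. If $\theta$ is trivial, this follows from $\omega_\rho=1$. Otherwise, Abhyankar's lemma gives
$$e(E_r/F_1)=\operatorname{lcm}\big(e(E_\theta/F_1),e(F_2/F_1)\big).$$
Since $e(E_r/F_2)$ is even, $e(E_r/E_\theta)$ is odd, and the assertion follows.

The group $\mathcal I=\mathcal W_\theta\cap(I\times\mu_d)$ acts on $\mathcal L_{rh}$ through a group of scalars $\mu_l$, with $p\nmid l$. The quotient $\mathcal W_\theta/\mathcal I$ is generated by the Frobenius of a subfield $k_1\subset k_\theta$.

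Choose $y_1\ne0$ fixed by a lift of this Frobenius, and put $Y(y)=(y/y_1)^l$. This identifies $\mathcal L_{rh}/\mathcal I$ equivariantly with $\bar k_1$. With $Y_0=Y(y_0)$ we have $k_2=k_1(Y_0)$, and
$$\Pi(y)=Q(Y_0)\,Y_0^{-\deg Q},$$
where $Q$ is the minimal polynomial of $Y(y)$ over $k_1$.

Let $R$ be the minimal polynomial of $Y_0$ over $k_1$. It has even degree and $R(0)\ne0$. Choose $y_2\ne0$ fixed by a Frobenius element of $W_{E_\theta}$, and put $b=Y(y_2)\in k_\theta^\times$.

Let $k'/k_\theta$ be an extension of large odd degree, and take $y=ay_2$ with $a\in k'^\times$. Suppose that $Y(y)=ba^l$ generates $k'$ over $k_1$. Then the parity of $\deg Q$ does not depend on $a$. By symmetry of the resultant, $Q(Y_0)$ is a square in $k_2$ if and only if $R(ba^l)$ is a square in $k'$.

The polynomial $R(bT^l)$ is separable and non-constant. By Weil's bound, its values include $|k'|/2+O(|k'|^{1/2})$ non-zero squares and as many non-squares. Only $o(|k'|)$ values of $a$ place $ba^l$ in a proper subfield. We can therefore choose a test point of kind (α) satisfying (1).

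It remains to check that $u_y$ is admissible. The extension $E_\theta(y)/E_\theta$ has odd residue degree, and the same ramification index as $E_r/E_\theta$. Since $[k_2:k_\theta]$ is even, this gives the required inequality of $2$-adic valuations.

Since $E_r/E_{r,0}$ is ramified, some $(g,-1)\in\mathcal I$ fixes $y_0$. It acts by a scalar, so it also fixes $y$. The stabilizer of $u_y$ has odd index in that of $y$, so it too contains an element $(g',-1)$. Hence $Wu_y$ is self-dual. This proves the theorem. ∎

---

**5.** In this section $K$ is any subfield of $\mathbb C$ containing $K_0$. We treat generic parameters.

**5.1** Let $\mathbf v$ be a stable finite set of symplectic blocks, and $\mathbf v'$ a stable finite set of non-trivial orthogonal blocks. Let $\phi$ be the sum of $\mathbf v$. Let $\phi'$ be the sum of $\mathbf v'$ and of three or four copies of $1$, so that its dimension is even.

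By 1.1(c), the distinguished pair $(\pi,\pi')$ is unique. By 2.2 and 2.3 it is stable, and we put
$$\beta(\mathbf v,\mathbf v')=\beta(\pi)=-\beta(\pi').$$
Theorem 1.2 and 1.1(c) show that this class is unchanged by the following moves.

(M1) Replace $\mathbf v'$ by a stable set having the same pairing with each $\alpha\in\mathbf v$. This leaves $\pi$ unchanged.

(M2) Replace $\mathbf v$ by a stable set $\mathbf v_1$ such that, for some $c\in F^\times$,
$$\langle\mathbf v_1,\alpha'\rangle=\langle\mathbf v,\alpha'\rangle\det\alpha'(c)\qquad\text{for all }\alpha'\in\mathbf v'.$$
This leaves $\pi'$ unchanged.

**5.2 Lemma:** *$\beta(\mathbf v,\mathbf v')=0$.*

*Proof:* Give the $\Gamma$-orbit $\mathcal O$ of an irreducible self-dual $\rho$ the following weight:

* $0$ if $\rho$ is orthogonal and $\det\rho\ne1$;
* $1$ if $\rho=1$, or if $\rho$ is symplectic and $\omega_\rho\ne1$;
* $1+n(\rho)$ otherwise.

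If the weight is positive, there is a stable set $w$ of blocks $\tau[1]$, with all $\tau$ of smaller weight, such that
$$\langle\rho[i],w\rangle=-1\qquad(\rho\in\mathcal O,\ i\text{ odd}).$$
In weight $1$, take a quadratic character, using 1.3(iii) or 3.3. In higher weight, use 4.1. In weight $0$, choose instead $c$ with $\det\rho(c)=-1$. The factor $\det(\cdot)(c)$ in (M2) then plays the role of $w$, and no block is added.

We show that an orbit $\mathcal O$ can be removed from $(\mathbf v,\mathbf v')$ while introducing only the orbits that occur in $w$. Write $\mathcal O[i]=\sum_{\rho\in\mathcal O}\rho[i]$. Of the two sets $\mathbf v,\mathbf v'$, let $\mathbf a$ be the one having the type of $\rho[1]$, and let $\mathbf b$ be the other. Let $A$ be the set of odd $i$ with $\mathcal O[i]\subset\mathbf a$.

By 1.3, for odd $i$ and any finite set $B$ of positive even integers,
$$\Big\langle\rho[i],\ \epsilon w+\sum_{j\in B}\mathcal O[j]\Big\rangle=(-1)^{\epsilon+\#\{j\in B\,:\,j>i\}}\qquad(\epsilon=0,1).$$
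We can thus reproduce the signs $\langle\rho[i],\mathbf b\rangle$, for $i\in A$, with all elements of $B$ smaller than $\max A$. If $A$ is empty, take $B$ empty and $\epsilon=0$.

For each $\alpha\in\mathbf a$ outside $\mathcal O$ whose sign is now wrong, add $\alpha^\sharp$. These blocks $\alpha$ form a stable set, and each correction changes only the intended sign. The result is an allowed replacement for $\mathbf b$.

Next, for even $j$ and any finite set $A_1$ of positive odd integers,
$$\Big\langle\sum_{i\in A_1}\mathcal O[i],\ \rho[j]\Big\rangle=(-1)^{\#\{i\in A_1\,:\,i<j\}}.$$
We can reproduce the signs $\langle\mathbf a,\rho[j]\rangle$, for $j\in B$, with all elements of $A_1$ smaller than $\max B$. Correct the other signs in the same way, and replace $\mathbf a$.

The largest index decreases at each step, so $\mathcal O$ eventually disappears. The corrections involve only orbits that were already present or that occur in $w$.

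Removing orbits in order of decreasing weight, we reach $\mathbf v=\mathbf v'=\emptyset$. Then $\pi$ is the trivial representation of the trivial group. ∎

**5.3 Proposition:** *If $\pi$ is a stable irreducible representation of $SO(V)$ or $G(V)$ with generic parameter, then $\beta(\pi)=0$.*

*Proof:* Suppose first that $\dim V$ is odd. After rescaling the form, let $\pi$ correspond to $(\phi,\eta)$, and let $T$ be the set of blocks on which $\eta=-1$. Form $\phi'$ from $T^\sharp$ as in 5.1. By 1.3, $\pi$ belongs to the distinguished pair $(\pi,\pi')$ of $(\phi,\phi')$.

Conjugating this pair by $\sigma$ shows that $\pi^\sigma$ corresponds to $\sigma*T$. So $T$ is stable, and so is $\pi'$. Let $\mathbf v$ be the set of blocks of odd multiplicity in $\phi$. Then $\pi'$ is also the even member of the pair attached to $(\mathbf v,T^\sharp)$. Hence $\beta(\pi)=\beta(\mathbf v,T^\sharp)=0$.

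Now suppose that $\dim V$ is even. Let $\pi'$ be a constituent of $\pi|_{SO(V)}$, with data $(\phi',\eta')$. Extend $\eta'$ to a sign function on the blocks, taking the value $1$ on the trivial block if it occurs. Let $T$ be the set where it equals $-1$.

Let $\phi$ be the sum of $T^\sharp$ and of enough copies of $S_2\oplus S_2$ to make the odd space the larger one. Then $\pi'$ belongs to a distinguished pair $(\pi'',\pi')$ with parameters $(\phi,\phi')$.

Conjugating by $\sigma$ shows that $T$ and $\sigma*T$ contain the same blocks of even dimension. By 3.3, the blocks of odd dimension are of the form $\chi\otimes S_b$ with $\chi$ quadratic, so they are fixed. Thus $T$ and $\pi''$ are stable, and $\beta(\pi'')=0$ by the first case.

If $\pi|_{SO(V)}=\pi'$, then $\beta(\pi)=\beta(\pi')=0$ by 2.3. Otherwise $\pi=\operatorname{Ind}\pi'$. Extend $\pi''$ to the full orthogonal group, trivially on $-1$. By Frobenius reciprocity the Bessel multiplicity for the full orthogonal groups is one, and 2.3 applies again. ∎

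---

**6.** Recall that $F$ is a finite extension of $\mathbb Q_p$, that $V$ is any non-degenerate quadratic space over $F$, and that $\mathbb Q(\pi)$ is the field of rationality of $\pi$. The discrete datum of $\pi$ was defined in 1.1, the class $\beta(\pi)$ in 2.1, and the field $K_0$ at the start of section **3**.

**6.1 Theorem:** *(i) If $p$ is odd, every irreducible smooth complex representation $\pi$ of $O(V)$ or $SO(V)$ has a model over $\mathbb Q(\pi)$.*

*(ii) If $F$ has odd degree over $\mathbb Q_2$ and $V$ is anisotropic of dimension $4$, then $O(V)$ and $SO(V)$ each have an irreducible representation with rational character and Schur index $2$.*

*Remark:* Irreducible representations of $O(V)$ are self-dual [MVW]. For odd $p$, part (i) therefore shows that the unitary ones have real models. We do not determine the Brauer class of a general representation when $p=2$.

**6.2** *Proof of (i) for $G(V)$.* Self-duality shows that the class of $\pi$ over $\mathbb Q(\pi)$ is killed by $2$. Such a class survives every extension of odd degree. It is therefore enough to show that it vanishes over the countable field $K=\mathbb Q(\pi)K_0$.

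Let $\mathfrak d=(\delta_1,\dots,\delta_k;\pi_d)$ be the discrete datum of $\pi$. By 2.2, the representation $\pi_d$ and the multiset $\{\delta_i,\delta_i^\vee\}$ are stable. Choose a finite Galois extension $L/K$ that contains $\sqrt q$ and over which all these representations have models.

Label the repeated members of the multiset to obtain a set $\mathcal D$ of $2k$ elements with an action of $\operatorname{Gal}(L/K)\times\{\pm1\}$, in which $-1$ acts freely and by duality. To do this, use the labels $1,\dots,n$ for a non-self-dual member of multiplicity $n$, and $\pm1,\dots,\pm n$ for a self-dual member of multiplicity $2n$.

By Galois descent, the equivariant maps $\nu:\mathcal D\to L$ form a $K$-structure on the space of odd functions on $\mathcal D$. Since $K$ is infinite, one of them is injective.

Twist each $\delta\in\mathcal D$ by the unramified character $g\mapsto\exp(s\,\nu(\delta)\,v(\det g))$, with values in $L[[s]]$. Inducing the twisted datum gives an admissible family $J$ over $L[[s]]$ whose reduction at $s=0$ is $I(\mathfrak d)$.

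Embed $L((s))$ in $\mathbb C$ over $L$. The numbers $\exp(s(\nu(\delta)-\nu(\delta')))$, for $\delta\ne\delta'$ in $\mathcal D$, and the numbers $\exp(s\nu(\delta))$ are transcendental over $L$. Consequently the parameter of $J_{\mathbb C}$ is generic and none of the twisted $\delta$ is self-dual. So $J_{\mathbb C}$ is irreducible.

By equivariance of $\nu$, it is stable under $\operatorname{Aut}(\mathbb C/K((s)))$. Proposition 5.3 gives it a model over $K((s))$. By the Noether–Deuring theorem, this model is a $K((s))$-form of $J[1/s]$.

Choose $U$ with $\pi^U\ne0$. Intersecting the model with $J^U$ gives a Hecke-stable $K[[s]]$-lattice. By the Brauer–Nesbitt theorem, its reduction is a module over $K$ whose complexification has the same composition factors as $I(\mathfrak d)^U$. It contains $\pi^U$ once, so $\beta(\pi)=0$ by 2.1(iii).

**6.3** *End of the proof of (i).* For odd $\dim V$ we have $O(V)=SO(V)\times\{\pm1\}$. It remains to treat a representation $\pi_0$ of $SO(V)$ with $\dim V$ even.

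If $\operatorname{Ind}\pi_0$ is irreducible, it has a model over $\mathbb Q(\pi_0)$ by 6.2. Its restriction contains $\pi_0$ once, and 2.1(iii) applies.

Otherwise $\pi_0$ is self-dual and extends to a representation $\pi\not\simeq\pi\otimes\det$ of $O(V)$. Put $K=\mathbb Q(\pi_0)K_0$. The multiset $\{\delta_i,\delta_i^\vee\}$ of $\pi$ is stable, and $\pi_d$ is stable up to $\det$.

If $\pi_d\not\simeq\pi_d\otimes\det$, put $\pi_1=\pi_d$. If not, 1.1(c) shows that one of the $\delta_i$ has a parameter $\chi\otimes S_b$ with $\chi$ quadratic and $b$ odd. This $\delta_i$ is stable, and
$$\delta_i\rtimes\pi_d=\pi_1\oplus(\pi_1\otimes\det).$$
In this case remove it from the list.

In both cases, 1.1(a) shows that $\pi_0$ occurs once in the restriction to $SO(V)$ of the representation induced from the remaining $\delta_i$ and $\pi_1$. Deform the remaining $\delta_i$ as in 6.2. The generic member has a block of odd dimension, so its restriction to $SO(V)$ is irreducible. It is stable up to $\det$, so this restriction is stable. Proposition 5.3 and the same specialization give $\beta(\pi_0)=0$. ∎

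**6.4** *Proof of (ii).* Let $B$ be the quaternion division algebra over $F$. Then
$$SO(V)=\{(a,b)\in B^\times\times B^\times:\operatorname{Nrd}a=\operatorname{Nrd}b\}/F^\times.$$
Let $\nu$ be the unramified quadratic character. We have $q\equiv2\pmod3$.

Dedekind's field $\mathbb Q\big(\sqrt2,\sqrt3,\sqrt{(2+\sqrt2)(3+\sqrt3)}\big)$ has quaternion Galois group of order $8$ and is totally ramified at $2$. Since $[F:\mathbb Q_2]$ is odd, it gives a representation $\rho_1$ of $W$ of dimension $2$, with rational character and trivial determinant, which is irreducible on $I$.

Let $\pi_1$ be the corresponding representation of $B^\times/F^\times$. By Galois equivariance of the Langlands and Jacquet–Langlands correspondences,
$$\pi_1^\sigma\simeq\pi_1\otimes(\chi_\sigma\circ\operatorname{Nrd}),\qquad\pi_1\otimes(\nu\circ\operatorname{Nrd})\not\simeq\pi_1.$$
So $\pi_1$ is irreducible on $\mathfrak o_B^\times$. Up to twist it is minimal of odd level, and its dimension is divisible by $q+1$ [BH1, §§54–56].

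Let $\pi_2$ be the representation of dimension $2$ of the dihedral group $B^\times/F^\times(1+\mathfrak p_B)$ induced from a character of order $3$. The only non-trivial character fixing $\pi_2$ by twisting is $\nu\circ\operatorname{Nrd}$. Hence the restriction $\pi_0$ of $\pi_1\boxtimes\pi_2$ to $SO(V)$ is irreducible.

It is also the restriction of $\pi_1'\boxtimes\pi_2'$, where
$$\pi_1'=\pi_1\otimes|\operatorname{Nrd}|^{1/2},\qquad\pi_2'=\pi_2\otimes|\operatorname{Nrd}|^{-1/2}.$$
Both of these have rational characters. Therefore $\pi_0$ has rational character, and $\beta(\pi_0)=\beta(\pi_1')+\beta(\pi_2')$ in $\operatorname{Br}(\mathbb Q)$.

The image of $\pi_2'$ spans the algebra generated by $\mathbb Q(\sqrt{-3})$ and an element of square $q$ that conjugates it. This is the quaternion algebra $(-3,q)$, which is ramified at $3$.

The class $\beta(\pi_1')$ is that of $\pi_1|_{\mathfrak o_B^\times}$. This representation factors through a finite quotient of $\mathfrak o_B^\times/\mathfrak o_F^\times$, whose order divides $q+1$ times a power of $2$. It therefore has defect zero at $3$, and its class is split at $3$.

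Thus $\beta(\pi_0)$ is ramified at $3$. Since $\pi_0$ is self-dual, its Schur index is $2$.

Finally, the outer automorphism exchanges the two factors. The norm-one elements of $1+\mathfrak p_B$ act trivially in $\pi_2$. They act non-trivially in $\pi_1$, because $\dim\pi_1>2$. So $\pi_0$ is not invariant, and $\operatorname{Ind}_{SO(V)}^{O(V)}\pi_0$ is irreducible. It has rational character and contains $\pi_0$ once, so it too has Schur index $2$. ∎
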